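\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\gH}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bxi}{\bar{\xi}}
\newcommand{\vac}{|0\rangle}

\title[Diagonalization of quadratic Hamiltonians]{Diagonalization of bosonic
quadratic Hamiltonians by squaring the Bogoliubov--de Gennes equation}
\author{Claude}
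\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Nam, Napi\'orkowski and Solovej on
the diagonalization of bosonic quadratic Hamiltonians, allowing unbounded
one-body operators and assuming no spectral gap. Shale's condition, the
finiteness of the kinetic energy and the lower bound on the ground state
energy all follow by taking Hilbert--Schmidt norms in one linear equation.
The argument also improves their implementability bound by a factor of at
least four.
\end{abstract}

\maketitle

\section{Introduction}

We study bosonic Hamiltonians made of a kinetic term and a term which creates
and annihilates pairs. Nam, Napi\'orkowski and Solovej \cite{NNS} found
conditions, optimal in the commutative case, under which a Bogoliubov
transformation removes the pair term. Our purpose is to prove their results
by a more elementary argument.

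\subsection{Quadratic Hamiltonian}

Let $\gH$ be a separable complex Hilbert space, with inner product
anti-linear in the first argument. Let $J:\gH\to\gH^*$ be the anti-unitary
map $Jf=\langle f,\cdot\rangle$. For an operator $t$ on $\gH$ we put
$\bar t:=JtJ^*$. If $t\ge0$ is self-adjoint, on any Hilbert space, we write
\[
t[f]:=\|t^{1/2}f\|^2,\qquad t[f]:=\infty\ \text{ if }f\notin D(t^{1/2}).
\]
By $t>0$ we mean that $t\ge0$ and $t$ is injective.

On the bosonic Fock space over $\gH$ we have the vacuum $\vac$, the closed
annihilation and creation operators $a(f)$ and $a^*(f)$, the second
quantization $\dG(t)$, and the number operator $\cN=\dG(1)$. A unit vector
$\Psi$ in $\cD:=D(\cN^{1/2})$ has density matrices $\gamma_\Psi:\gH\to\gH$
and $\alpha_\Psi:\gH\to\gH^*$, given by
\begin{equation}\label{eq:dm}
\langle f,\gamma_\Psi g\rangle=\langle a(g)\Psi,a(f)\Psi\rangle,\qquad
\langle Jf,\alpha_\Psi g\rangle=\langle a(g)\Psi,a^*(f)\Psi\rangle .
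\end{equation}

Throughout the paper, $h$ on $\gH$ and $k:\gH\to\gH^*$ are linear operators,
possibly unbounded, such that
\begin{equation}\label{eq:standing}
h=h^*>0,\qquad k^*=J^*kJ^*,\qquad D(h)\subset D(k).
\end{equation}
Fix a form core of $h$ contained in $D(h)$, for instance $D(h)$ itself. Let
$\cQ$ be the span of the vectors $a^*(f_1)\cdots a^*(f_N)\vac$ with $N\ge0$
and all $f_i$ in this core. The Hamiltonian with kinetic operator $h$ and
pairing operator $k$ is the quadratic form on $\cQ$ whose value on unit
vectors is
\begin{equation}\label{eq:H}
\langle\Psi,\bH\Psi\rangle
=\Tr(h^{1/2}\gamma_\Psi h^{1/2})+\Re\Tr(k^*\alpha_\Psi).
\end{equation}
Here $\gamma_\Psi$ and $\alpha_\Psi$ have finite rank and take values in
$D(h)$ and $JD(h)$, so both traces exist.

\subsection{Bogoliubov transformation}

On $\gH\oplus\gH^*$ consider
\[
S=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\cJ=\begin{pmatrix}0&J^*\\J&0\end{pmatrix},\qquad
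\cA=\begin{pmatrix}h&k^*\\k&\bar h\end{pmatrix},
\]
where $\cA$ is initially defined on $D(h)\oplus JD(h)$. A \emph{Bogoliubov
transformation} is a bounded operator $\cV$ which commutes with $\cJ$ and
satisfies $\cV^*S\cV=S=\cV S\cV^*$. These conditions imply
\begin{equation}\label{eq:UV}
\cV=\begin{pmatrix}U&J^*VJ^*\\V&\bar U\end{pmatrix},\qquad
U^*U=1+V^*V,\qquad U^*J^*V=V^*JU .
\end{equation}

Let $A(f\oplus Jg)$ be the closure of $a(f)+a^*(g)$, taken from $\cD$.
Shale's theorem \cite{Shale} states that $V$ is Hilbert--Schmidt if and only
if there is a unitary $\bU_\cV$ on Fock space with
\begin{equation}\label{eq:impl}
\bU_\cV A(F)\bU_\cV^*=A(\cV F),\qquad F\in\gH\oplus\gH^*.
\end{equation}
One then says that $\bU_\cV$ \emph{implements} $\cV$. The problem has three
parts: to find $\cV$ making $\cV\cA\cV^*$ block diagonal, to verify Shale's
condition, and to identify $\bU_\cV\bH\bU_\cV^*$.

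\subsection{Diagonalization conditions}

The method originates with Bogoliubov \cite{Bog}, and in finite dimensions it
amounts to Williamson's normal form \cite{Wil}. Friedrichs \cite{Fri} and
Berezin \cite{Ber} treated bounded operators with a gap in infinite
dimensions. Unbounded $h$ was allowed in \cite{GS,LNSS}, and Bach and Bru
\cite{BB} dispensed with the gap by means of a flow equation. Nam,
Napi\'orkowski and Solovej \cite{NNS} then reduced the assumptions to
\begin{equation}\label{eq:cond}
\|G\|<1,\qquad \|G\|_\HS<\infty,\qquad \|kh^{-1/2}\|_\HS<\infty,
\end{equation}
where $G=h^{-1/2}J^*kh^{-1/2}$. They obtain Shale's condition from resolvent
integrals for operator square roots. Two further arguments give the
semiboundedness of $\bH$ and the finiteness of the kinetic energy of its
ground state.

Derezi\'nski \cite{Der}, building on their arguments, showed that $\cV$ can
be chosen positive. Matsuzawa, Sasaki and Usami \cite{MSU} diagonalized a
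class of pair interaction models explicitly, again using resolvent integrals
for Shale's condition; see \cite{IIMS} for a recent continuation.

We work instead with one of the Bogoliubov--de Gennes equations familiar from
physics (see e.g.\ \cite{Fet}). The simplest case shows how it leads to the
last two conditions in \eqref{eq:cond}.

\begin{example}[One mode]
Let $\gH=\mathbb{C}$ and $0\le k<h$. The excitation energy is
$\xi=\sqrt{h^2-k^2}$, and one may take real $U,V$ with $U^2=1+V^2$ and
\[
(h+\xi)V=-Uk .
\]
Square this equation. Using $(h+\xi)^2\ge4h\xi$ we get
\[
V^2\le \frac14\,\frac{hU^2}{\xi}\,\frac{k^2}{h^2},
\]
where $hU^2/\xi\le(1-k^2/h^2)^{-1}$. Using instead
$(h+\xi)^2\ge h^2+2h\xi$ we get
\[
hV^2+2\xi V^2\le (1+V^2)\frac{k^2}{h}\le\frac{k^2}{h}+hV^2 .
\]
Hence the ground state energy $(\xi-h)/2=-\xi V^2$ is at least $-k^2/(2h)$.
\end{example}

Our observation is that both computations remain valid for non-commuting
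operators, once squares are read as squared Hilbert--Schmidt norms.

\section{Main results}

We say that $G=h^{-1/2}J^*kh^{-1/2}$ is bounded if there is a bounded
anti-linear operator $G$ on $\gH$ such that
\begin{equation}\label{eq:G}
\langle g,J^*kf\rangle=\langle h^{1/2}g,Gh^{1/2}f\rangle,\qquad f,g\in D(h).
\end{equation}
By continuity, \eqref{eq:G} then holds for all $g\in D(h^{1/2})$. The
following statements contain Theorems 1 and 2 of \cite{NNS}.

\begin{theorem}[Diagonalization of block operators]\label{thm:block}
Assume \eqref{eq:standing}, and let $G$ be bounded with $\|G\|<1$.

\smallskip\noindent{\rm (i) (Existence).} The operator $\cA$ is positive.
Denote its Friedrichs extension by the same letter. Then $\cA>0$, and there
are a Bogoliubov transformation $\cV$ and a self-adjoint operator $\xi>0$ on
$\gH$ such that
\begin{equation}\label{eq:diag}
\cV\cA\cV^*=\xi\oplus\bxi
\end{equation}
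and
\begin{equation}\label{eq:norm}
\|\cV\|\le\Big(\frac{1+\|G\|}{1-\|G\|}\Big)^{1/4}.
\end{equation}

\noindent{\rm (ii) (Implementability).} If $G$ is Hilbert--Schmidt, then
every Bogoliubov transformation satisfying \eqref{eq:diag} is implementable,
and
\begin{equation}\label{eq:HS}
\|V\|_\HS\le\frac{\|G\|_\HS}{2\sqrt{1-\|G\|^2}} .
\end{equation}
\end{theorem}

\begin{theorem}[Diagonalization of quadratic Hamiltonians]\label{thm:H}
Assume \eqref{eq:standing} and \eqref{eq:cond}, and let $\cV$ be a Bogoliubov
transformation satisfying \eqref{eq:diag}. Then the form \eqref{eq:H} is
bounded below and closable. The self-adjoint operator $\bH$ associated with
its closure satisfies
\[
\bU_\cV\bH\bU_\cV^*=\dG(\xi)+\inf\sigma(\bH).
\]
Up to a phase, its only ground state is $\Psi_0=\bU_\cV^*\vac$, and
\[
\gamma_{\Psi_0}=V^*V,\qquad \alpha_{\Psi_0}=JU^*J^*V .
\]
The operators $h^{1/2}\gamma_{\Psi_0}h^{1/2}$ and $k^*\alpha_{\Psi_0}$ are
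trace class, and
\[
\inf\sigma(\bH)
=\Tr(h^{1/2}\gamma_{\Psi_0}h^{1/2})+\Re\Tr(k^*\alpha_{\Psi_0})
\ge-\frac12\|kh^{-1/2}\|_\HS^2 .
\]
\end{theorem}

As usual, a densely defined operator is called Hilbert--Schmidt or trace
class if it has an extension of that kind. We add a few remarks.

\smallskip
$\bullet$ In \cite{NNS} the right side of \eqref{eq:HS} is
$2\|G\|_\HS/(1-\|G\|)$, which is at least four times larger. Our constant
$1/2$ cannot be lowered, since $|V|\sim k/(2h)$ as $k\to0$ in the example.

\smallskip
$\bullet$ The proof also gives $\inf\sigma(\bH)=-\|\bxi^{1/2}V\|_\HS^2$. When
the vacuum lies in the operator domain of $\bH$, this formula is found in
\cite[Section 2]{MSU}. For Hilbert--Schmidt $k$, the lower bound on $\bH$
goes back to Bruneau and Derezi\'nski \cite{BD}.

\smallskip
$\bullet$ We have made explicit two conventions which are implicit in
\cite{NNS}, and both are necessary. First, $\cQ$ has to be built on a form
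core of $h$, as the case $k=0$ shows. Second, $G$ is understood in the form
sense \eqref{eq:G}; in \cite{NNS} this enters as the inequality
$kh^{-1}k^*\le\|G\|^2\bar h$. Indeed, if $kf=\langle\varphi,f\rangle J\varphi$
with $\varphi\notin D(h^{-1/2})$, then the literal operator product vanishes
on a dense domain, although $\cA$ is not positive.

\subsection*{Sketch of the proof}

Part (i) of Theorem \ref{thm:block} involves no new idea. We use the operator
$\cA^{1/2}S\cA^{1/2}$ as in \cite{NNS} and make the positive choice of $\cV$
as in \cite{Der}. After that the construction plays no role. All estimates
come from the lower left entry of $\cV\cA=(\xi\oplus\bxi)S\cV S$, namely
\begin{equation}\label{eq:BdG}
Vh+\bxi V=-\bar Uk .
\end{equation}
Multiplying by $\bxi^{-1/2}$ on the left and $h^{-1/2}$ on the right, and
squaring, gives \eqref{eq:HS}. Multiplying only by $h^{-1/2}$ and squaring
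gives both the kinetic energy estimate and the lower bound. Finally we write
$\bU_\cV^*\dG(\xi)\bU_\cV$ as a sum of squares and recognize $\bH$ in it.
Semiboundedness and closability then need no separate proof. No resolvent
integrals, fermionic diagonalization or eigenbases of anti-linear operators
are used.

Equation \eqref{eq:BdG} is a Sylvester equation, and the tools we apply to it
are classical: the solution formula of Heinz \cite{Hei}, and the elementary
Hilbert--Schmidt case of the arithmetic--geometric mean inequality
\cite{BhD}. Each takes one line and is proved where it is used. Sylvester
equations with the same weights appear in the relative perturbation theory of
Grubi\v si\'c and Veseli\'c \cite{GV}.

Apart from Shale's theorem and textbook operator theory \cite{RS}, we quote
only the monotonicity of the square root \cite{Hei}: if $s,t\ge0$ are
self-adjoint, $D(t)\subset D(s)$ and $\|sf\|\le\|tf\|$ on $D(t)$, then
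$s[f]\le t[f]$ for all $f$.

\medskip
\noindent\textbf{Organization of the paper.} Section \ref{sec:block} contains
the proof of Theorem \ref{thm:block}, and Section \ref{sec:H} that of Theorem
\ref{thm:H}.

\section{Diagonalization of block operators}\label{sec:block}

Identities between unbounded operators include equality of domains, unless a
domain is specified. Recall that $(Ct)^*=t^*C^*$ and $(tC)^*=C^*t^*$ whenever
$t$ is densely defined and $C$ is bounded with bounded inverse.

\begin{proof}[Proof of Theorem \ref{thm:block}]
(i) \emph{Existence.} By \eqref{eq:G}, the quadratic form of $\cA$ is
\begin{equation}\label{eq:formA}
\cA[f\oplus Jg]=h[f]+h[g]+2\Re\langle h^{1/2}g,Gh^{1/2}f\rangle .
\end{equation}
It lies between $(1\pm\|G\|)(h[f]+h[g])$. So the Friedrichs extension
satisfies $\cA>0$, its form domain is $D(h^{1/2})\oplus JD(h^{1/2})$, and
\eqref{eq:formA} holds on that domain. Moreover $\cJ\cA\cJ=\cA$ by
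\eqref{eq:standing}, and
\[
\cA[SF]\le c^2\cA[F],\qquad c:=\Big(\frac{1+\|G\|}{1-\|G\|}\Big)^{1/2}.
\]

Since $\cA^{1/2}$ is injective with dense range, the map
$\cA^{1/2}F\mapsto\cA^{1/2}SF$ extends to a bounded operator $\Sigma$ with
$\Sigma^2=1$ and $\|\Sigma\|\le c$. We have $\Sigma\cA^{1/2}=\cA^{1/2}S$ and,
taking adjoints, $\cA^{1/2}\Sigma^*=S\cA^{1/2}$. Therefore
\[
B:=\cA^{1/2}S\cA^{1/2}=\Sigma\cA=\cA\Sigma^* .
\]
This shows that $B$ is self-adjoint on $D(\cA)$, with
$c^{-1}\|\cA F\|\le\|BF\|\le c\|\cA F\|$. In particular $B$ is injective, so
$\Theta:=\sgn B$ satisfies $\Theta^2=1$.

By the monotonicity of the square root, $c^{-1}\cA\le|B|\le c\cA$ as forms.
Hence $\cA^{1/2}F\mapsto|B|^{1/2}F$ extends to a boundedly invertible
operator $W$ with $\|W\|\le c^{1/2}$, and
\[
|B|^{1/2}=W\cA^{1/2}=\cA^{1/2}W^* .
\]
It follows that
\begin{equation}\label{eq:W}
W\cA W^*=|B|,\qquad W^*\Theta W=S,\qquad WSW^*=\Theta .
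\end{equation}
The first identity is immediate. For the second, note that
$\cA^{1/2}W^*\Theta W\cA^{1/2}=B=\cA^{1/2}S\cA^{1/2}$ on $D(\cA)$, that
$\cA^{1/2}$ is injective, and that $\cA^{1/2}D(\cA)$ is dense. The third
follows by inverting the second. Also, $\cJ$ anticommutes with $S$ and hence
with $B$, so it commutes with $|B|$ and with $W$.

Let $W=\Omega\cV$ be the polar decomposition, with $\Omega$ unitary and
$\cV=(W^*W)^{1/2}$. Then $\cV$ commutes with $\cJ$ and obeys \eqref{eq:norm}.
By \eqref{eq:W} we have $\cV^2S\cV^2=S$, that is, $S\cV^2S=\cV^{-2}$. Taking
positive square roots gives $S\cV S=\cV^{-1}$, so $\cV=\cV^*$ is a Bogoliubov
transformation. Now \eqref{eq:W} yields
\[
\cV\cA\cV^*=\Omega^*|B|\Omega,\qquad S=\cV S\cV^*=\Omega^*\Theta\Omega .
\]
Thus the self-adjoint operator $\cV\cA\cV^*>0$ commutes with $S$, which means
that it is block diagonal. As it also commutes with $\cJ$, it has the form
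\eqref{eq:diag}.

\medskip
\noindent(ii) \emph{Implementability.} Let $\cV$ be any Bogoliubov
transformation satisfying \eqref{eq:diag}. Since $(\cV^*)^{-1}=S\cV S$, we
have $\cV\cA=(\xi\oplus\bxi)S\cV S$. Applying this to $f\oplus0$ proves
\eqref{eq:BdG} on $D(h)$.

Let $P_n$ and $\Pi_n$ be the spectral projections of $h$ and $\bxi$ for the
interval $[1/n,n]$. Both tend strongly to $1$. On their ranges $h$ and $\bxi$
are bounded with bounded inverses, and
\begin{equation}\label{eq:BdGn}
V_nh+\bxi V_n=-K_n,\qquad V_n:=\Pi_nVP_n,\quad K_n:=\Pi_n\bar UkP_n .
\end{equation}

\noindent\textbf{Step 1.} We estimate the right side. By \eqref{eq:formA} and
the Cauchy--Schwarz inequality, $\cA[f\oplus Jg]\ge(1-\|G\|^2)h[f]$. The
first component of $\cV^*(g\oplus0)$ is $U^*g$, so for $g\in D(\xi)$
\[
\xi[g]=\cA[\cV^*(g\oplus0)]\ge(1-\|G\|^2)\,h[U^*g].
\]
Together with \eqref{eq:G}, this gives for $f\in D(h)$
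\[
|\langle Jg,\bar Ukf\rangle|=|\langle h^{1/2}U^*g,Gh^{1/2}f\rangle|
\le\frac{\|\xi^{1/2}g\|\,\|Gh^{1/2}f\|}{\sqrt{1-\|G\|^2}} .
\]
Consequently $\|\bxi^{-1/2}K_nh^{-1/2}f\|^2\le\|Gf\|^2/(1-\|G\|^2)$ for
$f\in\Ran P_n$. Summing over an orthonormal basis, we get
\begin{equation}\label{eq:Kn}
\|\bxi^{-1/2}K_nh^{-1/2}\|_\HS^2\le\frac{\|G\|_\HS^2}{1-\|G\|^2}.
\end{equation}
In particular $K_n$ is Hilbert--Schmidt. So is $V_n$, because integrating the
derivative of $e^{-s\bxi}V_ne^{-sh}$ gives
$V_n=-\int_0^\infty e^{-s\bxi}K_ne^{-sh}\,ds$, and the integrand has
Hilbert--Schmidt norm at most $e^{-2s/n}\|K_n\|_\HS$.

\smallskip
\noindent\textbf{Step 2.} We square the equation. Put
\[
X:=\bxi^{-1/2}V_nh^{1/2},\qquad Y:=\bxi^{1/2}V_nh^{-1/2}.
\]
Then $X+Y=-\bxi^{-1/2}K_nh^{-1/2}$ by \eqref{eq:BdGn}, while
$\Tr(X^*Y)=\|V_n\|_\HS^2$ by cyclicity of the trace. Hence, by \eqref{eq:Kn},
\[
4\|V_n\|_\HS^2=\|X+Y\|_\HS^2-\|X-Y\|_\HS^2\le\frac{\|G\|_\HS^2}{1-\|G\|^2}.
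\]
Since $V_n\to V$ strongly, Fatou's lemma gives \eqref{eq:HS}. By Shale's
theorem, $\cV$ is implementable.
\end{proof}

\section{Diagonalization of quadratic Hamiltonians}\label{sec:H}

In this section the assumptions of Theorem \ref{thm:H} are in force. We begin
by squaring \eqref{eq:BdGn} with the second choice of weights.

\begin{lemma}[Energy estimate]\label{lem:E}
The operator $\bxi^{1/2}V$ is Hilbert--Schmidt. With $\gamma:=V^*V$ and
$\alpha:=JU^*J^*V$, the operators $h^{1/2}\gamma h^{1/2}$ and $k^*\alpha$ are
trace class, and
\[
E:=-\|\bxi^{1/2}V\|_\HS^2=\Tr(h^{1/2}\gamma h^{1/2})+\Re\Tr(k^*\alpha)
\ge-\frac12\|kh^{-1/2}\|_\HS^2 .
\]
\end{lemma}

\begin{proof}
Let $L$ be the Hilbert--Schmidt extension of $kh^{-1/2}$. The operator
$k=Jk^*J$ is closed, so the identity $k=Lh^{1/2}$ extends from $D(h)$ to
$D(h^{1/2})$. By \eqref{eq:G} and continuity,
$\langle g,J^*Lf\rangle=\langle h^{1/2}g,Gf\rangle$ for all $f\in\gH$ and
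$g\in D(h^{1/2})$. This means that $J^*L=h^{1/2}G$.

Multiplying \eqref{eq:BdGn} by $h^{-1/2}$ on the right, we obtain
\begin{equation}\label{eq:BdG2}
V_nh^{1/2}+\bxi V_nh^{-1/2}=-\Pi_n\bar ULP_n .
\end{equation}
The Hilbert--Schmidt inner product of the two terms on the left equals
$\|\bxi^{1/2}V_n\|_\HS^2$. Squaring and dropping the square of the second
term gives
\[
\|V_nh^{1/2}\|_\HS^2+2\|\bxi^{1/2}V_n\|_\HS^2\le\|\bar UL\|_\HS^2 .
\]
By Fatou's lemma, $Vh^{1/2}$ and $V^*\bxi^{1/2}$ have Hilbert--Schmidt
extensions. Call the first one $T$. The adjoints $h^{1/2}V^*=T^*$ and
$\bxi^{1/2}V$ are then everywhere defined and Hilbert--Schmidt. Furthermore
$V_nh^{1/2}=\Pi_nTP_n\to T$ and $\bxi^{1/2}V_n\to\bxi^{1/2}V$ in
Hilbert--Schmidt norm. Using $U^*U=1+V^*V$ and $VJ^*L=TG$, we find
\[
\|T\|_\HS^2-2E\le\|UJ^*L\|_\HS^2=\|L\|_\HS^2+\|TG\|_\HS^2
\le\|L\|_\HS^2+\|T\|_\HS^2 .
\]
This is the lower bound on $E$.

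Next, take the inner product of \eqref{eq:BdG2} with $V_nh^{1/2}$ and let
$n\to\infty$. The result is
\[
E=\|T\|_\HS^2+\Re\Tr(T^*\bar UL).
\]
Now $h^{1/2}\gamma h^{1/2}$ extends to $T^*T$. By \eqref{eq:UV} we have
$\alpha=JV^*\bar UJ$, and so
\[
k^*\alpha=J^*kV^*\bar UJ=J^*(LT^*\bar U)J .
\]
Both operators are therefore trace class, and
$\Re\Tr(k^*\alpha)=\Re\Tr(T^*\bar UL)$.
\end{proof}

To pass to Fock space we use the following fact. If $t\ge0$ is self-adjoint
and $t[f]=\sum_j|\langle w_j,f\rangle|^2$ for every $f\in\gH$, then
\begin{equation}\label{eq:sq}
\dG(t)[\Psi]=\sum_j\|a(w_j)\Psi\|^2\qquad\text{for every }\Psi .
\end{equation}
Infinite values are allowed, with $\|a(w)\Psi\|=\infty$ outside the domain of
$a(w)$. To verify \eqref{eq:sq}, write the $N$-particle component of $\Psi$
as $\sum_i f_i\otimes\Phi_i$ with orthonormal $\Phi_i$. It contributes
$N\sum_it[f_i]$ to the left side and
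$N\sum_{i,j}|\langle w_j,f_i\rangle|^2$ to the right side.

\begin{proof}[Proof of Theorem \ref{thm:H}]
Consider the self-adjoint operator $\bK:=\bU_\cV^*\dG(\xi)\bU_\cV\ge0$. We
show that the form \eqref{eq:H} is the restriction of the form of $\bK+E$ to
a form core.

\smallskip
\noindent\textbf{Step 1.} We write $\bK$ and $\dG(h)$ as sums of squares.
Choose an orthonormal basis $\{e_j\}$ of $\gH$ by joining bases of the
spectral subspaces of $\xi$ for the intervals $[m,m+1)$, $m=0,1,\dots$. Then
$\xi[f]=\sum_j|\langle\xi^{1/2}e_j,f\rangle|^2$ for every $f\in\gH$. Set
\[
F_j=p_j\oplus Jq_j:=\cV^{-1}(\xi^{1/2}e_j\oplus0).
\]
Since $\cV^{-1}=S\cV^*S$, we have $q_j=-V^*\bxi^{1/2}Je_j$. Hence
$\sum_j\|q_j\|^2=-E<\infty$ by Lemma \ref{lem:E}. From \eqref{eq:sq} and
\eqref{eq:impl} we get
\begin{equation}\label{eq:K}
\bK[\Psi]=\sum_j\|a(p_j)\Psi+a^*(q_j)\Psi\|^2,\qquad\Psi\in\cD .
\end{equation}
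On the other hand, \eqref{eq:diag} gives, for every $F\in\gH\oplus\gH^*$,
\begin{equation}\label{eq:Asq}
\cA[F]=(\xi\oplus\bxi)[(\cV^*)^{-1}F]
=\sum_j\big(|\langle F_j,F\rangle|^2+|\langle\cJ F_j,F\rangle|^2\big).
\end{equation}
For $F=f\oplus0$ this reads
$h[f]=\sum_j(|\langle p_j,f\rangle|^2+|\langle q_j,f\rangle|^2)$. So, by
\eqref{eq:sq},
\begin{equation}\label{eq:dGh}
\dG(h)[\Psi]=\sum_j\big(\|a(p_j)\Psi\|^2+\|a(q_j)\Psi\|^2\big).
\end{equation}

\noindent\textbf{Step 2.} We prove that $\bH=\bK+E$ as forms on $\cQ$. For a
unit vector $\Psi\in\cQ$ let
\[
\Gamma:=\begin{pmatrix}\gamma_\Psi&\alpha_\Psi^*\\
\alpha_\Psi&\bar\gamma_\Psi\end{pmatrix}.
\]
By \eqref{eq:dm} and the canonical commutation relations,
\[
\|a(p_j)\Psi+a^*(q_j)\Psi\|^2-\|q_j\|^2
=\langle F_j,\Gamma F_j\rangle=\langle\cJ F_j,\Gamma\cJ F_j\rangle .
\]
The operator $\Gamma$ is self-adjoint, has finite rank, and takes values in
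$D(h)\oplus JD(h)$. Sum over $j$ and apply \eqref{eq:Asq} to the finitely
many eigenvectors in the spectral decomposition of $\Gamma$. This yields
\[
\bK[\Psi]+E=\tfrac12\Tr(\cA\Gamma)
=\Tr(h\gamma_\Psi)+\Re\Tr(k^*\alpha_\Psi)=\langle\Psi,\bH\Psi\rangle .
\]

\noindent\textbf{Step 3.} We prove that $\cQ$ is a form core of $\bK$. Both
$\|a(q)\Psi\|^2$ and $\|a^*(q)\Psi\|^2$ are at most $\|q\|^2(\cN+1)[\Psi]$.
Comparing \eqref{eq:K} with \eqref{eq:dGh}, we thus obtain for all
$\Psi\in\cD$
\begin{align}
\bK[\Psi]&\le2\,\dG(h)[\Psi]+2|E|\,(\cN+1)[\Psi],\label{eq:up}\\
\dG(h)[\Psi]&\le2\,\bK[\Psi]+3|E|\,(\cN+1)[\Psi].\label{eq:down}
\end{align}
Moreover $\bU_\cV^*\cD\subset\cD$. Indeed, for $\Phi\in\cD$, \eqref{eq:sq}
and \eqref{eq:impl} give
\begin{align*}
\cN[\bU_\cV^*\Phi]&=\sum_j\|a(Ue_j)\Phi+a^*(J^*Ve_j)\Phi\|^2\\
&\le2\,\dG(UU^*)[\Phi]+2\|V\|_\HS^2\,(\cN+1)[\Phi]<\infty .
\end{align*}

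Since $\dG(\xi)$ commutes with $\cN$, the vectors $\Psi=\bU_\cV^*\Phi$ with
$\Phi\in\cD$ and $\dG(\xi)[\Phi]<\infty$ make up a form core of $\bK$. Each
such $\Psi$ lies in $\cD$, and hence, by \eqref{eq:down}, in the form domain
of $\dG(h+1)$. The space $\cQ$ is a form core of $\dG(h+1)$, being built on a
form core of $h$. So $\Psi$ is a limit of vectors of $\cQ$ in the form norm
of $\dG(h+1)$. By \eqref{eq:up}, the convergence also holds in the form norm
of $\bK$.

\smallskip
\noindent\textbf{Step 4.} By Steps 2 and 3, the form \eqref{eq:H} is bounded
below and closable, and the operator associated with its closure is $\bK+E$.
In other words,
\[
\bU_\cV\bH\bU_\cV^*=\dG(\xi)+E .
\]
As $\xi>0$, the kernel of $\dG(\xi)$ is spanned by $\vac$. Thus
$\inf\sigma(\bH)=E$, and $\Psi_0=\bU_\cV^*\vac\in\cD$ is the only ground
state. By \eqref{eq:impl},
\[
a(f)\Psi_0=\bU_\cV^*a^*(J^*Vf)\vac,\qquad
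a^*(f)\Psi_0=\bU_\cV^*a^*(Uf)\vac .
\]
Inserting these into \eqref{eq:dm} gives $\gamma_{\Psi_0}=V^*V$ and
$\alpha_{\Psi_0}=JU^*J^*V$. The remaining assertions are those of Lemma
\ref{lem:E}.
\end{proof}

\end{document}
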